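\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\bd}{\partial}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\etal}{\textit{et al.}}
\newcommand{\dir}[1]{\overrightarrow{#1}}

\title{Hilbert Delaunay Triangulations by Random Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Hilbert metric measures distances inside a convex body by cross ratios. Gezalyan, Kim, Lopez, Skora, Stefankovic, and Mount showed that the augmented Delaunay triangulation of $n$ sites in the Hilbert geometry of a convex $m$-gon can be built in $O(n(\log n+\log^3 m))$ expected time. We give a simpler, self-contained proof. The algorithm recurses on a random half of the sites, cuts the polygon along the segments that join each Voronoi vertex of the sample to its sites, and solves each piece by brute force. It needs no edge flips, no repairs along the boundary, no local-to-global principle, and no balls at infinity.
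\end{abstract}

\section{Introduction}

The Hilbert metric, which dates from 1895~\cite{hilbert}, extends the Cayley--Klein model of the hyperbolic plane from a disk to any convex body $\Omega$. It has been applied to convex approximation~\cite{abdelkader} and to clustering~\cite{nielsensun}. When $\Omega$ is a polygon with $m$ sides, several classical structures of computational geometry have been carried over to it. Nielsen and Shao described its balls~\cite{nielsenshao}. Gezalyan and Mount computed the Voronoi diagram of $n$ sites, whose size can be $\Theta(mn)$, in $O(mn\log n)$ time~\cite{voronoi}. Farthest-point and higher-order diagrams have been studied more recently~\cite{song,banerjee}.

The dual of the Voronoi diagram has size only $O(n)$. Gezalyan {\etal}~\cite{source} showed that it can be built in $O(n(\log n+\log^3 m))$ expected time, together with \emph{teeth} and \emph{gaps} that extend it to a subdivision of $\Omega$. They adapt the incremental flipping algorithm of Guibas, Knuth, and Sharir~\cite{gks}. The main obstacle is that three sites may have no circumcircle. To deal with it they develop balls centered on $\bd\Omega$, prove a local-to-global principle that accounts for teeth and gaps, and give three insertion cases and two repair procedures. We know of no other proof of this bound. The general algorithm for abstract Voronoi diagrams~\cite{kmm} calls a geometric primitive $O(n\log n)$ times, so it would multiply the two logarithmic terms instead of adding them.

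In this paper we prove the same bound (Theorem~\ref{thm:main}) without ever modifying a triangulation. We recurse on a random half of the sites and represent its Voronoi diagram by $O(n)$ straight segments. Ordinary point location among these segments does not involve the metric, and so its cost is independent of $m$. On average only a constant number of sites are relevant to a face, so we can afford to try all their pairs and triples. Every edge and triangle is certified by an empty ball centered in the interior of $\Omega$. The geometric core is Lemma~\ref{lem:three}, which says how a third site cuts a bisector. It gives the uniqueness of circumcenters, the comparison used to search for them, and the shape of Voronoi edges. The only outside results used in the proof are Euler's bound for planar graphs and static planar point location.

The techniques we combine are known. The subdivision is the spoke diagram of McAllister, Kirkpatrick, and Snoeyink~\cite{mks}, moved to the Hilbert setting. Solving a problem inside the cells of a random sample is due to Clarkson and Shor~\cite{clarksonshor}. See~\cite{brio} for repeated halving, and~\cite{ailon} for a similar use of conflict lists in Euclidean Voronoi diagrams. Our sampling lemma compares two sampling rates, as in~\cite{chazellefriedman,ams}. Star-shapedness of Hilbert Voronoi cells was proved in~\cite{voronoi}. Uniqueness of circumcenters, the crossing of bisectors, and the nested binary search for a circumcenter appear in~\cite{source}. We reprove what we need, and phrase the search in the manner of Megiddo~\cite{megiddo}, so that one argument gives all three of our primitives.

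\section{Preliminaries} \label{sec:prelim}

\subsection{The Hilbert Metric and Chord Types}

Let $\Omega$ be a convex polygon with interior $X$, whose edges $e_1,\dots,e_m$ are stored in an array in cyclic order. We use a real RAM in which computations on semialgebraic sets of constant description complexity take $O(1)$ time. As in~\cite{source}, this is needed for handling arcs of conics.

\begin{definition}[Hilbert distance and type]
For distinct $x,y\in X$, let the line through them meet $\bd\Omega$ in $x'$ and $y'$, in the order $x',x,y,y'$. Then
\[
  d(x,y) ~=~ \frac12\ln\left(\frac{\|y-x'\|}{\|x-x'\|}\cdot\frac{\|x-y'\|}{\|y-y'\|}\right),
\]
and $d(x,x)=0$. The directed segment $xy$ has \emph{type} $(i,j)$ if $x'\in e_i$ and $y'\in e_j$. (Edges are closed, so a segment may have several types.)
\end{definition}

Let $\ell_i$ be an affine function that vanishes on $e_i$ and is positive on $X$, and let $f_{ij}=\frac12\ln(\ell_i/\ell_j)$. Writing $x=(1-t)x'+ty$ gives $\ell_i(x)\ge t\,\ell_i(y)$, with equality exactly when $x'\in e_i$. Hence the first factor above, which is $1/t$, equals $\max_i \ell_i(y)/\ell_i(x)$. Treating the second factor in the same way yields Birkhoff's form of the metric (see~\cite{lemmens}):
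\begin{equation} \label{eq:max}
  d(x,y) ~=~ \max_{i,j}\,\bigl(f_{ij}(y)-f_{ij}(x)\bigr), \qquad\text{attained exactly at the types of $xy$.}
\end{equation}
It follows that $d(x,z)\le d(x,y)+d(y,z)$, with equality if and only if $xy$ and $yz$ share a type (for distinct $x,y,z$). In particular, $d$ is additive along segments. Also, the ball of radius $\rho$ about $c$ is the convex polygon cut out by the half-planes $f_{ij}(y)\ge f_{ij}(c)-\rho$. If $y$ lies on the side given by $(i,j)$, then $yc$ has type $(i,j)$.

\subsection{The Augmented Delaunay Triangulation}

Let $P\subset X$ be a set of $n\ge2$ sites. The \emph{bisector} $\beta(p,q)$ of two sites is the set of points of $X$ equidistant from them. We assume \emph{general position}:
\begin{enumerate}
\item[(G1)] No point of $X$ is equidistant from four sites.
\item[(G2)] No bisector contains a nonempty open set.
\end{enumerate}
The first assumption is stated in~\cite{source}. The second is implicit there, since bisectors are taken to be curves with two ends on $\bd\Omega$, and teeth are defined through these ends. We derive this description of bisectors from (G2) in Lemma~\ref{lem:two}.

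A \emph{center} of the ordered triple $(p,q,r)$ is a point of $X$ that is equidistant from the three sites and sees them in counterclockwise order. For $S\subseteq P$ and $p,q\in S$, the \emph{Voronoi edge} $E(p,q)$ consists of the points that have both $p$ and $q$ among their nearest sites in $S$.

\begin{definition}[Augmented Delaunay triangulation~\cite{source}]
The segment $pq$ is a \emph{Delaunay edge} if $E(p,q)\neq\emptyset$. The triangle $pqr$ is a \emph{standard triangle} if $(p,q,r)$ has a center whose nearest sites are $p$, $q$, and $r$. Each directed Delaunay edge $pq$ with no standard triangle on its left carries a \emph{tooth}, which is the triangle spanned by $p$, $q$, and the end of $\beta(p,q)$ to the left of $\dir{pq}$. The remaining parts of $\Omega$, each lying between two consecutive teeth at a site, are the \emph{gaps}. A gap may have zero width.
\end{definition}

\section{Hilbert Bisectors} \label{sec:bisect}

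We first put (G2) into a usable form. From now on, rays and regions are restricted to $X$ unless stated otherwise.

\begin{lemma} \label{lem:types}
If $x\in\beta(p,q)$, then $px$ and $qx$ have no type in common.
\end{lemma}

\begin{proof}
Otherwise two different chords through $x$, one from $p$ and one from $q$, run from the same edge $e_i$ to the same edge $e_j$. So does every chord through $x$ between them. Thus $xz$ has type $(i,j)$ for all $z$ inside the triangle spanned by $x$ and the two ends on $e_j$. For these points $d(p,z)=d(p,x)+d(x,z)=d(q,x)+d(x,z)=d(q,z)$, contrary to (G2).
\end{proof}

In particular, no side of a ball contains two sites. Since balls are convex, a triple $(p,q,r)$ that has a center is a nondegenerate counterclockwise triangle.

\begin{lemma} \label{lem:two}
Let $p$ and $q$ be sites.
\begin{enumerate}
\item[$(i)$] A ray from $p$ meets $\beta(p,q)$ at most once. Its points are strictly closer to $p$ before the meeting point and strictly closer to $q$ after it.
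\item[$(ii)$] A line through $p$ meets $\beta(p,q)$ at most once.
\item[$(iii)$] The directions of the rays from $p$ that meet $\beta(p,q)$ form an open arc $I(p,q)$ of length at most $\pi$ that contains the direction of $q$. They parametrize $\beta(p,q)$ as a continuous curve, whose two ends converge to points of $\bd\Omega$ on opposite sides of the line $pq$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Along the ray, $d(p,x)-d(q,x)$ starts negative and is nondecreasing, by additivity and the triangle inequality. If it vanished at $x$ and at a later point $y$, then $d(q,y)=d(q,x)+d(x,y)$. So $qx$ would share a type with $xy$, and hence with $px$, contrary to Lemma~\ref{lem:types}.

$(ii)$ Otherwise, by $(i)$, there are points $x$ and $y$ on opposite rays from $p$, both strictly closer to $q$. Then $d(x,q)+d(q,y)<d(x,p)+d(p,y)=d(x,y)$, which is impossible.

$(iii)$ The set $H$ of points strictly closer to $q$ is open, and by $(i)$ it is star-shaped about $q$. Since $I(p,q)$ is the set of directions from $p$ to $H$, it is an open arc containing the direction of $q$. By $(ii)$ its length is at most $\pi$. Now let directions in $I(p,q)$ converge to $\theta$. Any accumulation point of the corresponding bisector points lies in direction $\theta$ from $p$, either on the bisector or on $\bd\Omega$. If $\theta$ is an end of $I(p,q)$, the former is impossible. If $\theta\in I(p,q)$, the latter is impossible, because all nearby rays pass through a fixed small disk in $H$. This proves both continuity and convergence.
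\end{proof}

We direct $\beta(p,q)$ counterclockwise about $p$. Its \emph{endpoint} is its forward limit on $\bd\Omega$, which lies to the left of $\dir{pq}$. Thus $\beta(q,p)$ is the same curve reversed. By $(iii)$, for each $y\in\beta(p,q)$,
\begin{equation} \label{eq:side}
  \text{the points of $\beta(p,q)$ before $y$ lie right of $\dir{py}$, and those after $y$ lie left of it.}
\end{equation}

\section{Hilbert Circumcenters} \label{sec:circum}

We will not need to characterize the triples that have a center. It is enough to know what happens when there is one.

\begin{lemma} \label{lem:three}
Let $c$ be a center of $(p,q,r)$. The points of $\beta(p,q)$ before $c$ are strictly closer to $p$ than to $r$, and those after $c$ are strictly closer to $r$ than to $p$. In particular, at most one point is equidistant from three given sites.
\end{lemma}

\begin{proof}
Let $\rho_p,\rho_q,\rho_r$ be the rays from $c$ through the three sites. By Lemma~\ref{lem:two}$(ii)$, the line $pc$ meets $\beta(p,q)$ and $\beta(p,r)$ only at $c$. So every point of $\rho_p$ other than $c$ is strictly closer to $p$ than to $q$ or $r$. The same holds for the other two rays and their sites. The rays $\rho_p$ and $\rho_q$ bound two open angles. Let $A$ be the one swept counterclockwise from $\rho_p$ to $\rho_q$. The other one, $A'$, is split by $\rho_r$.

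Take $x\in\beta(p,q)$ with $x\ne c$. The segment $px$ meets the line $pc$ only at $p$, and none of its points is strictly closer to $q$. Hence it meets $\rho_p\cup\rho_q$ only at $p$. Likewise, $qx$ meets $\rho_p\cup\rho_q$ only at $q$. So the path $pxq$, apart from its ends, lies entirely in $A$ or entirely in $A'$. Near $p$, the angle $A$ is the right side of $\dir{pc}$. By \eqref{eq:side}, the path lies in $A$ exactly when $x$ comes before $c$.

If the path lies in $A$, then the segment from $r$ to $x$ meets $\rho_p$ or $\rho_q$ before reaching $x$. At that point $p$ or $q$ is at least as close as $r$, and Lemma~\ref{lem:two}$(i)$ gives $d(r,x)>d(p,x)=d(q,x)$. If the path lies in $A'$, then $px$ or $qx$ meets $\rho_r$ at a point other than $c$. At that point $r$ is strictly closest, and Lemma~\ref{lem:two}$(i)$ gives $d(r,x)<d(p,x)=d(q,x)$.
\end{proof}

\section{Computing Circumcenters and Endpoints} \label{sec:compute}

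All our primitives evaluate distances to a point $x$ that is not yet known. A \emph{spoke} of a site $p$ is a line through $p$ and a vertex of $\Omega$. A \emph{side query} asks whether $x$ lies left of, on, or right of a given spoke. Binary search over the vertices of $\Omega$ finds a type of $px$ using $O(\log m)$ side queries and $O(\log m)$ further time. In particular, the distance from a site to a known point takes $O(\log m)$ time.

The points $y$ for which $py$ has a given type are described by $O(1)$ linear inequalities. On this set, $\exp(2d(p,y))$ is a ratio of two affine functions of $y$, by \eqref{eq:max}. Therefore, once a type is chosen for each of two or three sites, the points that have these types and are equidistant from the sites form a set of constant description complexity. We call it the \emph{solution set} of the chosen types.

\begin{lemma} \label{lem:primitives}
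Given sites $p$, $q$, and $r$, we can compute each of the following points, or report that it does not exist:
\begin{enumerate}
\item[$(i)$] the point where a given ray from $p$ meets $\beta(p,q)$, in $O(\log^2 m)$ time;
\item[$(ii)$] the center of $(p,q,r)$, in $O(\log^3 m)$ time;
\item[$(iii)$] the endpoint of $\beta(p,q)$, in $O(\log^3 m)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
In $(i)$ and $(ii)$ we assume that the desired point $x$ exists, find its types by side queries, and look for it in their solution set in $O(1)$ time. A solution set contains only truly equidistant points, whatever the types. So if $x$ does not exist, the search fails or the last step finds nothing. It remains to answer the queries.

$(i)$ The ray determines a type of $px$. Consider a spoke of $q$. If it does not cross the ray in $X$, the answer is the same for all points of the ray. If it crosses at $y$, compare $d(p,y)$ with $d(q,y)$. By Lemma~\ref{lem:two}$(i)$, this tells whether $x$ lies before, at, or after $y$. A query takes $O(\log m)$ time.

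$(ii)$ By cyclic symmetry, it suffices to consider a spoke of $p$. Apply $(i)$ to its two rays. If the spoke misses $\beta(p,q)$, the whole bisector lies on the same side of it as $q$. Otherwise it meets $\beta(p,q)$ in one point $y$, and we compare $d(p,y)$ with $d(r,y)$. By Lemma~\ref{lem:three}, this tells whether $x$ lies before, at, or after $y$ on the bisector, and \eqref{eq:side} gives the answer. A query takes $O(\log^2 m)$ time.

$(iii)$ By Lemma~\ref{lem:two}$(ii)$, some final arc $\gamma$ of $\beta(p,q)$ misses all spokes of $p$ and $q$. We answer the queries for all points of $\gamma$ at once, as in $(ii)$. No comparison is needed, since $\gamma$ comes after every crossing point $y$ on $\beta(p,q)$ and before it on $\beta(q,p)$. The resulting solution set contains $\gamma$ and is contained in the bisector. If $(i,j)$ is the type found for $p$, the endpoint is therefore the only point in the closure of this set that lies on $e_j$ to the left of $\dir{pq}$.
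\end{proof}

Applying $(i)$ to the ray through $q$ gives the \emph{midpoint} of $p$ and $q$, the point where $\beta(p,q)$ meets the segment $pq$.

\section{Building the Triangulation} \label{sec:build}

\subsection{The Kite Subdivision} \label{sec:kites}

Fix $S\subseteq P$ with $|S|\ge2$, and consider how a third site $r\in S$ restricts $E(p,q)$. If some point is equidistant from $p$, $q$, and $r$, then by Lemma~\ref{lem:three} the site $r$ excludes the part of $\beta(p,q)$ after the center of $(p,q,r)$, or the part before the center of $(q,p,r)$. Otherwise, by continuity, it excludes everything or nothing. So a nonempty $E(p,q)$ is a subarc of the bisector, and by (G1) it is not a single point. Its inner points have only $p$ and $q$ as nearest sites. We call its forward end the \emph{head} $h(p,q)$. This is the center of the standard triangle to the left of $pq$ if there is one, and the endpoint of $\beta(p,q)$ otherwise. The other end is $h(q,p)$.

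The segments from $p$ and $q$ to these two heads are called \emph{ribs}. The \emph{fan} of $p$ toward $q$ is the region swept out by the segments from $p$ to $E(p,q)$, together with its two ribs. This fan and the fan of $q$ toward $p$ meet along $E(p,q)$. Their union is the \emph{kite} of $pq$, the simple (possibly nonconvex) quadrilateral with counterclockwise vertices $p$, $h(q,p)$, $q$, $h(p,q)$.

Call a ray from $p$ \emph{free} if it meets no bisector $\beta(p,q)$ with $q\in S$. The free directions are the complement of the open arcs $I(p,q)$. They form finitely many maximal closed arcs, possibly single directions, and each of these sweeps out a \emph{free sector}. By Lemma~\ref{lem:two}$(i)$, $p$ is the only nearest site along a free ray. Along any other ray, $p$ is the only nearest site until the ray reaches a Voronoi edge, and it is not nearest afterwards.

The ribs at $p$ therefore divide the Voronoi cell of $p$ into a cyclic sequence of fans and free sectors. In counterclockwise order, the fan toward $q$ is followed by the fan toward $r$ if $pqr$ is a standard triangle. Otherwise the rib from $p$ to $h(p,q)$ is a free ray, and a free sector follows.

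The kites and free sectors thus cover $X$ and have disjoint interiors. They are the \emph{faces} of the \emph{kite subdivision} $\KK(S)$. Each face is closed in $X$ and is bounded there by at most four ribs, so we can test whether it contains a point of $X$ in $O(1)$ time. We label each face $\Delta$ with the set $N(\Delta)$ of sites of $S$ that are nearest to some point of $\Delta$, and regard the label as part of the face. For a free sector at $p$ it is $\{p\}$. For the kite of $pq$ it consists of $p$, $q$, and the third vertices of the at most two standard triangles on $pq$.

\begin{lemma} \label{lem:kites}
The subdivision $\KK(S)$ has the following properties.
\begin{enumerate}
\item[$(i)$] It has at most $9|S|$ faces.
\item[$(ii)$] The faces containing a point $x\in X\setminus S$ can be reached from one another by crossing ribs that contain $x$.
\item[$(iii)$] For each face $\Delta$ there is a set $D\subseteq S$ of at most four sites such that $\Delta\in\KK(S')$ whenever $D\subseteq S'\subseteq S$.
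\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Drawing each Delaunay edge as a curve inside its kite shows that the Delaunay graph is planar. So there are at most $3|S|$ kites and $6|S|$ fans, and each free sector follows a fan.

$(ii)$ If $x$ has one nearest site, the faces containing $x$ are consecutive around that site, and the ribs between them contain $x$. If it has two, it lies in just one kite. If it has three, it lies in three kites, any two of which share a rib ending at $x$.

$(iii)$ For a kite take $D=N(\Delta)$. These sites already cut the bisector down to $E(p,q)$. For a free sector at $p$ take $D=\{p,a,b\}$, where the arcs $I(p,a)$ and $I(p,b)$ abut the sector on its two sides. The sector then remains free and maximal in $S'$. In both cases the label is unchanged, because $N(\Delta)\subseteq S'\subseteq S$.
\end{proof}

The next lemma shows that the augmented triangulation can be read off from $\KK(S)$.

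\begin{lemma} \label{lem:tiling}
The standard triangles and teeth have disjoint interiors and cover the same region as the kites. Consequently, the gaps are the free sectors.
\end{lemma}

\begin{proof}
Let $[a,b,c]$ be the winding-number function of the closed path $abc$. Outside a finite union of lines, the indicator function of the kite of $pq$ equals $[p,q,h(p,q)]+[q,p,h(q,p)]$. Summing over all kites gives one term $[p,q,h(p,q)]$ for each directed Delaunay edge. If the head is on $\bd\Omega$, this term is the indicator of a tooth. The other terms form groups
\[
  [p,q,c]+[q,r,c]+[r,p,c] ~=~ [p,q,r],
\]
one for each standard triangle $pqr$ with center $c$. As $pqr$ is counterclockwise, this is its indicator. Hence the indicators of the triangles and teeth have the same sum as those of the kites. What remains of $X$ is the free sectors, and the two ribs of each are sides of teeth.
\end{proof}

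\subsection{Conflict Lists} \label{sec:conflict}

Let $R\subseteq Q\subseteq P$ with $|R|\ge 2$. The \emph{conflict list} of a face $\Delta\in\KK(R)$ is
\[
  L(\Delta) ~=~ \{\, s\in Q \,:\, d(x,s)\le d(x,N(\Delta)) \text{ for some } x\in\Delta \,\},
\]
where the distance to a set is the distance to its nearest member. For fixed $Q$, the list depends only on the labeled face. Since $d(x,N(\Delta))=d(x,R)$ on $\Delta$, we have $L(\Delta)\cap R=N(\Delta)$, and
\begin{equation} \label{eq:local}
  \text{for every $x\in\Delta$, all nearest sites of $x$ in $Q$ belong to $L(\Delta)$.}
\end{equation}

To compute the lists we use planar point location: a subdivision of the plane by $k$ noncrossing segments and rays can be preprocessed in $O(k\log k)$ time so that the region containing a query point is found in $O(\log k)$ time~\cite{egs}.

\begin{lemma} \label{lem:lists}
Given $\KK(R)$, all conflict lists can be computed in time $O\bigl(|Q|\log|Q|+\log^2 m\sum_\Delta|L(\Delta)|\bigr)$.
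\end{lemma}

\begin{proof}
Fix a point $o\in X$. From each head on $\bd\Omega$, draw the ray outside $\Omega$ that points away from $o$. These rays and the ribs form a subdivision of the plane of size $O(|R|)$. Its regions are the kites and the free sectors of positive width, each sector extended beyond $\bd\Omega$. So point location finds a face containing each $s\in Q\setminus R$, in $O(|Q|\log|Q|)$ total time.

Such a site $s$ belongs to $L(\Delta)$ exactly when $\Delta$ meets $W=\{x : d(x,s)\le d(x,R)\}$. This set contains no site of $R$, and it is star-shaped about $s$ by Lemma~\ref{lem:two}$(i)$. Starting from the face that contains $s$, run a graph search that crosses just those ribs that meet $W$. Every face it visits meets $W$. Conversely, it visits every face containing a point $x\in W$, as we see by following the segment $sx$ and applying Lemma~\ref{lem:kites}$(ii)$. A rib at $p$ meets $W$ exactly when it meets $\beta(p,s)$. By Lemma~\ref{lem:primitives}$(i)$, each visited face costs $O(\log^2 m)$ time.
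\end{proof}

A \emph{random half} of a set keeps each element independently with probability $1/2$. In the next lemma, a set with fewer than two sites has no faces.

\begin{lemma} \label{lem:sample}
If $R$ is a random half of $Q$, then the expected value of $\sum_{\Delta\in\KK(R)}|L(\Delta)|^4$ is $O(|Q|)$.
\end{lemma}

\begin{proof}
Let $R'$ be a random half of $R$. Fix a face $\Delta$ of any subset of $Q$, and let $C=L(\Delta)\setminus N(\Delta)$ and $k=|C|$. For $S\subseteq Q$, we have $\Delta\in\KK(S)$ if and only if $S\cap C=\emptyset$ and $\Delta\in\KK(S\setminus C)$. By independence,
\begin{align*}
  \Pr[\Delta\in\KK(R)] &~=~ (1/2)^k\,\Pr[\Delta\in\KK(R\setminus C)], \\
  \Pr[\Delta\in\KK(R')] &~=~ (3/4)^k\,\Pr[\Delta\in\KK(R'\setminus C)].
\end{align*}
If $\Delta\in\KK(R\setminus C)$, the set $D$ of Lemma~\ref{lem:kites}$(iii)$ survives in $R'$ with probability at least $1/16$, and then $\Delta\in\KK(R'\setminus C)$. Therefore
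\[
  |L(\Delta)|^4\,\Pr[\Delta\in\KK(R)] ~\le~ 16\,(k+4)^4\,(2/3)^k\,\Pr[\Delta\in\KK(R')].
\]
The factor $(k+4)^4(2/3)^k$ is bounded by an absolute constant. Summing over $\Delta$ gives at most a constant times the expected number of faces of $\KK(R')$, which is at most $9|Q|$.
\end{proof}

\subsection{Recursive Construction} \label{sec:recursive}

The whole construction is given in Algorithm~\ref{alg:build}.

\begin{algorithm}[htbp]
\caption{Computes the kite subdivision of a set $Q$ of at least two sites} \label{alg:build}
\begin{algorithmic}
\Procedure{Kites}{$Q$}
  \State $R\gets$ a random half of $Q$
  \If{$|R|\ge2$}
    \State $\KK(R)\gets$ \Call{Kites}{$R$}, and compute its conflict lists \Comment{Lemma~\ref{lem:lists}}
  \Else
    \State Use the single face $\Delta=X$, with $L(\Delta)=Q$
  \EndIf
  \ForAll{faces $\Delta$, and all pairs and ordered triples $\sigma$ of sites in $L(\Delta)$}
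    \State $x\gets$ the midpoint or center of $\sigma$, if it exists \Comment{Lemma~\ref{lem:primitives}$(i)$, $(ii)$}
    \If{$x\in\Delta$ and the sites of $\sigma$ are nearest to $x$ in $L(\Delta)$}
      \State Report $\sigma$ as a Delaunay edge, or as a standard triangle with its three edges
    \EndIf
  \EndFor
  \State Sort the reports to remove duplicates and match edges with their triangles
  \State Compute the heads that lie on $\bd\Omega$ \Comment{Lemma~\ref{lem:primitives}$(iii)$}
  \State Sort the heads $h(p,q)$ around each site $p$, and \Return $\KK(Q)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem} \label{thm:main}
The augmented Delaunay triangulation of $n$ sites in general position, in the Hilbert geometry of a convex $m$-gon, can be constructed in $O(n(\log n+\log^3 m))$ expected time.
\end{theorem}

\begin{proof}
We first show that \textsc{Kites}$(Q)$ returns $\KK(Q)$. By \eqref{eq:local}, every reported edge and triangle is correct. Conversely, the center of a standard triangle lies in some face, whose list contains its three sites by \eqref{eq:local}. So every standard triangle is reported, along with its edges. If a Delaunay edge $pq$ belongs to no standard triangle, then $E(p,q)$ is the whole bisector. It then contains the midpoint of $p$ and $q$, and the edge is reported in a face containing this midpoint. As shown in Section~\ref{sec:kites}, the edges and triangles determine the heads, and the order of the heads around each site determines the faces and their adjacencies.

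Next we bound the cost of one call, excluding its recursive call. A face gives $O(|L(\Delta)|^3)$ candidates. Each takes $O(\log^3 m+|L(\Delta)|\log m)$ time to compute and test, and adds $O(\log n)$ time to the sorting of reports. There are $O(|Q|)$ heads to compute and sort. Together with Lemma~\ref{lem:lists}, the cost is
\[
  O\Bigl((\log n+\log^3 m)\Bigl(|Q|+\sum_\Delta|L(\Delta)|^4\Bigr)\Bigr).
\]
The case $|R|<2$ contributes $(|Q|+1)\,2^{-|Q|}\,|Q|^4=O(1)$ to the expectation of the sum, and Lemma~\ref{lem:sample} bounds the rest. So, given $Q$, the call takes $O(|Q|(\log n+\log^3 m))$ expected time.

Starting from $P$, the set passed to depth $i$ of the recursion has expected size at most $n/2^i$. Summing over $i$ gives the stated bound for computing $\KK(P)$. Finally, each directed Delaunay edge has a standard triangle or a tooth on its left, as recorded by its head, and by Lemma~\ref{lem:tiling} the free sectors are the gaps. These pieces are adjacent along the Delaunay edges and the ribs that end on $\bd\Omega$, so the augmented triangulation is obtained in $O(n)$ further time.
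\end{proof}

\end{document}
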